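\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\bf P}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}
\def\pr{{\rm pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Integral Cycle Relations on Jacobian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the relations of Herbaut and van der Geer--Kouvidakis for a curve with a $g^r_d$ to the Chow ring of the Jacobian with integer coefficients, and extend them to a family of relations indexed by the symmetric functions of degree at most $r$. We also give closed formulas for generators of the ideal which the original relations produce under Polishchuk's operator, a problem raised by Moonen. For a very general plane curve we show that the first quadratic relation is the only one up to its level.
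\end{abstract}

\maketitle

\section{Introduction}

For an abelian variety $X$ let $CH^*(X)$ be the Chow ring with \emph{integer} coefficients, and let $A(X)$ be the ring of cycles with rational coefficients modulo algebraic equivalence. By a theorem of Beauville \cite{B}, $A^i(X)$ is the direct sum of subspaces $A^i_{(j)}(X)$ on which $n^*$ acts as $n^{2i-j}$. A curve $C$ of genus $g$ with Jacobian $J$ thus has components $C_{(j)}\in A^{g-1}_{(j)}(J)$.

Linear systems on $C$ impose relations on these components. A $g^1_d$ forces $C_{(j)}=0$ for $j\ge d-1$, by Colombo and van Geemen \cite{CvG}. Herbaut \cite{H} treated a base point free $g^r_d$, and van der Geer and Kouvidakis \cite{GK} obtained the relations
\begin{equation}\label{GK}
\sum_{a_1+\dots+a_r=N}(a_1+1)!\cdots(a_r+1)!\;C_{(a_1)}*\dots*C_{(a_r)}=0\qquad(N\ge d-2r+1),
\end{equation}
which Zagier proved equivalent to Herbaut's. Lifts to $CH^*(J)\otimes\QQ$ were given by Moonen \cite{M}, Fu and Herbaut \cite{FH}, and Moonen and Polishchuk \cite{MP1}. All these results use the Beauville decomposition, and hence denominators. Integral relations for hyperelliptic curves were found by Collino \cite{Co} and by Moonen and Polishchuk \cite{MP2}.

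We show that no denominators are needed, for any curve and any linear system, and that \eqref{GK} is one member of a larger family of relations.

Throughout, $C$ is smooth, connected and projective of genus $g\ge2$, and the ground field is algebraically closed of any characteristic. Fix $o\in C$. Let $P$ be the Poincar\'e bundle on $C\times J$ which is trivial on $\{o\}\times J$, and let $q\colon C\times J\to J$ be the projection. Put $\ell=c_1(P)$, and let $\ell_x\in CH^1(J)$ be its restriction to $\{x\}\times J$. A divisor $M$ on $C$ defines a virtual Picard bundle
\[
E_M=q_!\,P(M)\in K_0(J).
\]
Fix any $M$ and let $\lambda_1,\lambda_2,\dots$ be formal Chern roots of $E=E_M$. The Newton classes $s_m=\sum_i\lambda_i^m$ lie in $CH^m(J)$. They are integral lifts of the Fourier transforms of the factors in \eqref{GK}, since Grothendieck--Riemann--Roch gives
\begin{equation}\label{sm}
s_m=\frac{q_*(\ell^{m+1})}{m+1}=m!\,F[C_{(m-1)}]\qquad\text{in }A(J).
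\end{equation}
Let $\Lambda$ be the ring of symmetric functions over $\ZZ$. For $f\in\Lambda$ put
\[
f\{E\}=f\Bigl(\frac{\lambda_1}{1-\lambda_1},\frac{\lambda_2}{1-\lambda_2},\dots\Bigr)\in CH^*(J).
\]
This is a polynomial with integer coefficients in the Chern classes of $E$.

\begin{theorem}\label{Main}
Let $D=x_1+\dots+x_d$ be a divisor with $\dim|D|\ge r$. Write $\prod_j(1-\ell_{x_j})=\sum_m\kappa_m$ with $\kappa_m\in CH^m(J)$. Let $i>d-r$.
\begin{enumerate}
\item[(i)] For every $f\in\Lambda$ of degree at most $r$, the component of $\prod_j(1-\ell_{x_j})\cdot f\{E\}$ in $CH^i(J)$ is zero.
\item[(ii)] For $1\le k\le r$ and every integer-valued polynomial $\phi$ in $k$ variables of degree at most $r-k$, we have in $CH^i(J)$
\[
\sum_{\substack{m_0+m_1+\dots+m_k=i\\ m_0\ge0,\ m_1,\dots,m_k\ge1}}\phi(m_1,\dots,m_k)\;\kappa_{m_0}\,s_{m_1}\cdots s_{m_k}=0 .
\]
\item[(iii)] For $1\le k\le r$ and every integer-valued polynomial $\phi$ of degree at most $r-k+1$, the integral cycle
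\[
\sum_{\substack{m_1+\dots+m_k=i\\ m_1,\dots,m_k\ge1}}\phi(m_1,\dots,m_k)\;s_{m_1}\cdots s_{m_k}
\]
is algebraically equivalent to zero.
\end{enumerate}
\end{theorem}

To recover \eqref{GK}, take $k=r$ and $\phi=1$, pass to $A(J)$ and apply the Fourier transform. For hyperelliptic curves the theorem removes a factor $2$ from a formula of \cite{MP2}; see Corollary \ref{hyper}.

In $A(J)$ one can derive further relations from \eqref{GK} by applying a differential operator of Polishchuk \cite{P1}. Moonen \cite[\S3]{M} raised the problem of finding explicit generators for the resulting ideal, and worked out consequences for the individual classes $C_{(j)}$. Theorem \ref{Ideal} gives a complete set of generators in closed form.

One might hope to strengthen \eqref{GK} by lowering the bound on $N$, or by splitting the sum into smaller relations. Neither is possible in general.

\begin{theorem}\label{Plane}
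Let $C$ be a very general complex plane curve of degree $d\ge5$. Up to a scalar, the only linear relation in $A(J)$ among the cycles $C_{(a)}*C_{(b)}$ with $0\le a\le b$ and $a+b\le d-3$ is \eqref{GK} for $r=2$ and $N=d-3$. In particular none of these cycles is zero.
\end{theorem}

So for $k=r=2$ the bounds on $i$ and on $\deg\phi$ in Theorem \ref{Main}(iii) are both sharp. We do not prove an analogue of Theorem \ref{Plane} for $r\ge3$.

\section{Preliminaries}

For a smooth projective variety $X$ we grade $CH^*(X)[T,T^{-1}]$ by codimension and $\deg T=1$. An element is called \emph{polynomial} if it lies in $CH^*(X)[T]$. For $V\in K_0(X)$ of rank $n\in\ZZ$ put
\[
\chi(V)=\chi(V;T)=\sum_{i\ge0}(-1)^ic_i(V)\,T^{n-i}.
\]
This is a homogeneous unit of degree $n$. We have $\chi(V+V')=\chi(V)\chi(V')$, and $\chi(V\otimes N;T)=\chi(V;T-c_1(N))$ for a line bundle $N$. If $V$ is a vector bundle then $\chi(V)$ is polynomial. We omit pull-backs along projections, and write $\pr$ for any projection to $J$.

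Let $Z\subset C\times Y$ be a family of effective divisors of degree $n$, that is, a morphism from $Y$ to the symmetric power $C^{(n)}$. The direct image $P_Z$ of $P|_{Z\times J}$ is a vector bundle of rank $n$ on $Y\times J$, compatible with base change. We put $\chi_Z=\chi(P_Z)$. For a fixed divisor $D=\sum x_j$ we get $\chi_D=\prod_j(T-\ell_{x_j})$.

Consider the power series in $\xi$
\[
u_M(\xi)=\frac{\chi(E_M;T)}{\chi(E_M;T+\xi)} .
\]
It has constant term $1$, and the coefficient of $\xi^m$ has degree $-m$. Since $E_{M+x}-E_M$ is the class of $P|_{\{x\}\times J}$, we have
\begin{equation}\label{shift}
u_M(\xi)=u_{M+x}(\xi)\Bigl(1+\frac{\xi}{T-\ell_x}\Bigr).
\end{equation}
If the family $Z$ satisfies $\cO(Z)\cong\cO(D)\boxtimes N$, then $[P_Z]=E_0-E_{-D}\otimes N^{-1}$. As $\chi(E_0)=\chi_D\,\chi(E_{-D})$, this gives
\begin{equation}\label{linsys}
\chi_Z=\chi_D\;u_{-D}(c_1(N)).
\end{equation}

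We need to know how $\chi_Z$ behaves under addition of divisors. Let $Z_1,Z_2$ be the universal divisors over $Y=C^{(a)}\times C^{(b)}$. For $1\le n\le\min(a,b)$ consider
\[
\iota_n\colon Y_n=C^{(n)}\times C^{(a-n)}\times C^{(b-n)}\to Y,\qquad (Z_0,A,B)\mapsto(Z_0+A,Z_0+B).
\]
We also write $\iota_n$ for $\iota_n\times{\rm id}_J$.

\begin{lemma}\label{sum}
There are integers $\mu_n$ such that on $Y\times J$
\[
\frac{\chi_{Z_1+Z_2}}{\chi_{Z_1}\chi_{Z_2}}=1+\sum_{n=1}^{\min(a,b)}\mu_n\,\iota_{n*}\bigl(\chi_{Z_0}^{-1}\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $a,b\ge1$. Put $V=P_{Z_2}$ and $V'=\ker(P_{Z_1+Z_2}\to P_{Z_1})$. Both have rank $b$, and the left hand side is $\chi(V')/\chi(V)$. Let $\pi\colon\PP(V)\to Y\times J$ be the bundle of rank one quotients, and let $\zeta=c_1(\cO(1))$. The formula for Segre classes reads $\pi_*(T-\zeta)^{-1}=\chi(V)^{-1}$. The quotient $(\chi(V';T)-\chi(V';\zeta))/(T-\zeta)$ is monic of degree $b-1$ in $\zeta$, so it pushes forward to $1$. Hence
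\begin{equation}\label{segre}
\frac{\chi(V')}{\chi(V)}=1+\pi_*\frac{\chi(V';\zeta)}{T-\zeta},\qquad\text{where}\quad\chi(V';\zeta)=c_b\bigl((V')^\vee(1)\bigr).
\end{equation}

The natural map $V'\to V$ gives a section of $(V')^\vee(1)$. Let $X$ be its zero scheme. At a point $(Z_1,Z_2,L)$ the cokernel of $V'\to V$ is $H^0(L|_{Z_1\cap Z_2})$. So, as a set, $X$ is the union of the images of the projective bundles $X_n=\PP(P_{Z_0})$ over $Y_n\times J$. Each $X_n$ is irreducible of dimension
\[
(a+b-n)+g+(n-1)=\dim\PP(V)-b .
\]
It maps birationally onto its image, because $\iota_n$ is injective and unramified on the open set where $Z_0+A+B$ is reduced. Therefore $X$ has the expected codimension, and by \cite[Prop.\ 14.1]{F} we have $c_b((V')^\vee(1))=\sum\mu_n[X_n]$ with integers $\mu_n$. Now insert this in \eqref{segre} and apply the formula for Segre classes to $P_{Z_0}$.
\end{proof}

\section{The Proof}

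As in \cite{GK}, the relations come from the rank $d$ bundle on $\PP^r\times J$ defined by the linear system. In place of the Riemann--Roch theorem we use the quotients which this bundle acquires over the truncated linear systems of \cite{CvG} and \cite{H}.

For $n\ge0$ and a cycle $\gamma\in CH_j(C^{(n)})$ we put
\[
\langle\gamma\rangle=\pr_*\bigl(\gamma\cdot\chi_Z^{-1}\bigr)\in CH^*(J)[T,T^{-1}],
\]
where $Z$ is the universal divisor. This has degree $-n-j$. Let $\cH$ be the additive group generated by all $\langle\gamma\rangle$. It contains $1$ and all $(T-\ell_x)^{-1}$, in particular $T^{-1}$. By the projection formula it contains $\pr_*(\gamma\cdot\chi_Z^{-1})$ for any family $Z$ over a smooth projective variety $Y$ and any cycle $\gamma$ on $Y$.

Let $D$ be as in Theorem \ref{Main}, and write $u(\xi)=u_{-D}(\xi)=\sum u_m\xi^m$. Let $\cA$ be the graded group generated by all $u_m\langle\gamma\rangle$, and let $\mathfrak n$ be the subgroup generated by those with $n\ge1$.

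\begin{proposition}\label{key}
\begin{enumerate}
\item[(a)] $\cA$ is a ring and $\mathfrak n$ is an ideal of it. For every $M$ the series $u_M(\xi)$ has coefficients in $\cA$, and $u_M(\xi+\eta)\equiv u_M(\xi)u_M(\eta)$ modulo $\mathfrak n$.
\item[(b)] If $\alpha\in\cA$ has degree $-r$, then $\chi_D\,\alpha$ is polynomial.
\item[(c)] If $\alpha\in\mathfrak n$ has degree $-r-1$, then $T^{d+1}\alpha$ is polynomial modulo algebraic equivalence.
\end{enumerate}
\end{proposition}

Part (a) rests on the next lemma. The use of the quotient $\Theta$ in it was suggested by the description of the homology of $BSU$ through symmetric cocycles in \cite{AHS}.

\begin{lemma}\label{ring}
The group $\cH$ is a ring. For every $M$ it contains the coefficients of
\[
\Theta(\xi,\eta)=\frac{u_M(\xi+\eta)}{u_M(\xi)\,u_M(\eta)} .
\]
\end{lemma}

\begin{proof}
We claim that $\pr_*(\gamma\,\chi_{Z_1}^{-1}\chi_{Z_2}^{-1})\in\cH$ for all $a,b$ and all $\gamma\in CH_j(C^{(a)}\times C^{(b)})$. For $\gamma=\gamma_1\times\gamma_2$ this element is $\langle\gamma_1\rangle\langle\gamma_2\rangle$, so the claim implies that $\cH$ is a ring. By Lemma \ref{sum} the element equals
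\[
\pr_*\bigl(\gamma\,\chi_{Z_1+Z_2}^{-1}\bigr)+\sum_{n\ge1}\mu_n\,\pr_*\bigl(\iota_n^*\gamma\cdot\chi_{Z_0}^{-1}\,\chi_{2Z_0+A+B}^{-1}\bigr).
\]
The first term lies in $\cH$. The cycle $\iota_n^*\gamma$ has dimension $j-n$. After pushing it forward to $C^{(n)}\times C^{(a+b)}$, the $n$-th term takes the form considered in the claim. So the claim follows by induction on $j$.

Given $N$, choose a divisor $D'$ of some degree $a$ and a linear system $\PP^N\subset|D'|$, with $D'$ effective. Restrict the identity of Lemma \ref{sum} to $\PP^N\times\PP^N\subset C^{(a)}\times C^{(a)}$, and let $\xi,\eta$ be the hyperplane classes. By \eqref{linsys} the left hand side becomes
\[
\frac{u_{-2D'}(\xi+\eta)}{u_{-D'}(\xi)\,u_{-D'}(\eta)} .
\]
For $i,j\le N$ its coefficient of $\xi^i\eta^j$ is found by multiplying by $\gamma=[\PP^i\times\PP^j]$ and applying $\pr_*$. The result is $\pr_*\gamma+\sum\mu_n\pr_*(\iota_n^*\gamma\cdot\chi_{Z_0}^{-1})$, which lies in $\cH$. By \eqref{shift} the displayed series differs from $\Theta$ by a unit of $\cH[[\xi,\eta]]$. Since $N$ is arbitrary, the lemma follows.
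\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
(a) By Lemma \ref{ring} and \eqref{shift}, $\cA$ is the $\cH$-module generated by the coefficients of $u_M(\xi)$, for any $M$. We have $\mathfrak n=\cH^{<0}\cA$, where $\cH^{<0}$ is the part of negative degree. The series $\Theta$ has constant term $1$, and its other coefficients lie in $\cH^{<0}$. The same then holds for $\Theta^{-1}$. Now (a) follows from $u_M(\xi)u_M(\eta)=u_M(\xi+\eta)\,\Theta^{-1}$.

(b) Choose $\PP^r\subset|D|$, with hyperplane class $\xi$. Over $C^{(n)}\times\PP^r$ we have the universal divisors $Z$ of degree $n$ and $Z'$ of degree $d$. Let $N$ be the rank $n$ bundle on $C^{(n)}$ with fibres $H^0(\cO(D)|_Z)$. The equation of $Z'$ defines a section of $N\boxtimes\cO(1)$, whose zero scheme $I$ is the locus where $Z\subset Z'$. Since $I$ is finite over $\PP^r$, it is empty or of pure codimension $n$. Hence $[I]=\sum_\nu c_\nu(N)\,\xi^{n-\nu}$.

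Over $I\times J$ the bundle $P_Z$ is a quotient of $P_{Z'}$. Therefore $[I]\cdot\chi_{Z'}\chi_Z^{-1}$ is polynomial, and here $\chi_{Z'}=\chi_Du(\xi)$ by \eqref{linsys}. Multiply by $\gamma\in CH_j(C^{(n)})$, push forward to $\PP^r\times J$ and take the coefficient of $\xi^{m+n}$. We find that
\begin{equation}\label{basic}
\chi_D\Bigl(u_m\langle\gamma\rangle+\sum_{\nu\ge1}u_{m+\nu}\,\langle c_\nu(N)\,\gamma\rangle\Bigr)\quad\text{is polynomial if } m+n\le r .
\end{equation}
All terms in the bracket have degree $-m-n-j$, and $c_\nu(N)\gamma$ has dimension $j-\nu$. By induction on $j$ we conclude that $\chi_Du_m\langle\gamma\rangle$ is polynomial whenever $m+n+j=r$.

(c) Modulo algebraic equivalence we have $\ell_x=0$ and $\chi_D=T^d$. Consider $u_m\langle\gamma\rangle$ with $n\ge1$ and $m+n+j=r+1$. If $j=0$ then $\langle\gamma\rangle=\deg(\gamma)T^{-n}$, and we apply (b) to $T^{1-n}u_m$. If $j\ge1$ then $m+n\le r$, so \eqref{basic} applies and we conclude by induction on $j$.
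\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Adding a multiple of $o$ to $M$ does not change the Chern classes of $E$. So we may assume that $E$ has rank $0$, and then $\chi(E;T)=\prod(1-\lambda_i/T)$. Define a ring homomorphism $\varepsilon\colon\Lambda\to CH^*(J)[T,T^{-1}]$ by evaluating at the quantities $\lambda_i/(T(T-\lambda_i))$. For $f$ homogeneous of degree $n$ we have
\[
\varepsilon(f)=\sum_i f\{E\}_i\;T^{-n-i},
\]
where the index $i$ denotes the component in $CH^i(J)$. Put $\xi'=\xi/(1-\xi/T)$. Then
\[
1+\frac{\xi\lambda}{T(T-\lambda)}=\frac{1-\lambda/(T+\xi')}{1-\lambda/T}.
\]
So for the complete symmetric functions $h_m$ we get
\[
U(\xi):=\sum_m\varepsilon(h_m)(-\xi)^m=u_M(\xi').
\]
The $h_m$ generate $\Lambda$, and $T^{-1}\in\cH$. Hence $\varepsilon(\Lambda)\subset\cA$ by Proposition \ref{key}(a).

Let $f$ be homogeneous of degree $n\le r$. By Proposition \ref{key}(b),
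\[
\chi_D\,T^{n-r}\varepsilon(f)=\sum_i\Bigl(\prod_j(1-\ell_{x_j})\cdot f\{E\}\Bigr)_i\,T^{d-r-i}
\]
is polynomial. This proves (i).

For the power sums $p_n$ we have $p_n\{E\}=\sum_{m\ge1}\binom{m-1}{n-1}s_m$. An integer-valued polynomial of degree at most $e$ is an integral combination of products $\prod_v\binom{m_v-1}{n_v-1}$ with $\sum(n_v-1)\le e$. So (ii) follows from (i) with $f=p_{n_1}\cdots p_{n_k}$.

For (iii) it remains to treat such an $f$ with $\sum n_v=r+1$. Then some $n_v$ is at least $2$. Modulo $\mathfrak n$ we have $U(\xi)\equiv u_M(\xi)$, and hence $U(\xi+\eta)\equiv U(\xi)U(\eta)$. So the logarithmic derivative
\[
U'(\xi)/U(\xi)=\sum_{n\ge1}(-1)^n\varepsilon(p_n)\,\xi^{n-1}
\]
is constant modulo $\mathfrak n$. Thus $\varepsilon(p_n)\in\mathfrak n$ for $n\ge2$. It follows that $\varepsilon(f)\in\mathfrak n$, and Proposition \ref{key}(c) finishes the proof.
\end{proof}

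Let $W_n\subset J$ be the image of $C^{(n)}$ under $Z\mapsto\cO(Z-n\,o)$. The following formula is due to Collino \cite{Co} for $n=1$. In \cite[Thm.\ 2.3]{MP2} it is proved after multiplication by $2$, and also modulo algebraic equivalence.

\begin{corollary}\label{hyper}
If $C$ is hyperelliptic and $o$ is a Weierstrass point, then for $m+n\le g$
\[
[W_{g-m}]\cdot[W_{g-n}]=\binom{m+n}{m}[W_{g-m-n}]\qquad\text{in }CH^*(J).
\]
\end{corollary}

\begin{proof}
Take $E=E_0$ and put $h(t)=\prod(1-t\lambda_i)^{-1}$. Porteous' formula \cite[\S14.4]{F} gives $h(-t)=\sum[W_{g-m}]\,t^m$. We have
\[
h(t+v)/h(t)=\sum_{r\ge0}\sum_{i\ge r}h_r\{E\}_i\;v^rt^{i-r}.
\]
By Theorem \ref{Main}(i) for $D=2r\cdot o$, the terms with $i>r$ vanish. Hence $h(t+v)=h(t)h(v)$.
\end{proof}

\section{The Ideal of Consequences}

Let $R=\QQ[S_1,S_2,\dots]$ map to $A(J)$ by $S_m\mapsto s_m$. Polishchuk \cite{P1} proved that the kernel is stable under
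\[
\cD=-g\,\frac{\partial}{\partial S_1}+\frac12\sum_{m,n\ge1}(m+n)\,S_{m+n-1}\frac{\partial^2}{\partial S_m\,\partial S_n};
\]
see also \cite[\S2]{M}, where the variables are $S_m/m!$. Put
\[
\rho_{k,i}=\sum_{m_1+\dots+m_k=i}S_{m_1}\cdots S_{m_k}.
\]
A $g^r_d$ gives a $g^k_{d-r+k}$ for each $k\le r$. So \eqref{GK} provides the relations $\rho_{k,i}$ with $1\le k\le r$ and $i>d-r$. For $d\ge r$ let $I(g,r,d)$ be the smallest $\cD$-stable ideal of $R$ containing them.

Let $k\ge0$, and let ${\bf e}=(e_1,\dots,e_l)$ be a possibly empty sequence of positive integers with sum $|{\bf e}|$. For a map $\tau\colon\{1,\dots,l\}\to\{0,1,\dots,k\}$ put $l_v=\#\tau^{-1}(v)$ and $n_v=1+\sum_{\tau(j)=v}e_j$. Define the polynomial
\[
\phi_{\bf e}(m_1,\dots,m_k)=\sum_\tau(-1)^{l_0}\,l_0!\binom g{l_0}\prod_{v=1}^k\frac{(m_v+l_v)!}{n_v\;m_v!}\binom{m_v+l_v-1}{n_v-1},
\]
where the sum is over those $\tau$ for which $\tau(j)=0$ implies $e_j=1$.

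\begin{theorem}\label{Ideal}
As an ideal, $I(g,r,d)$ is generated by the elements
\[
\sum_{m_1+\dots+m_k=i}\phi_{\bf e}(m_1,\dots,m_k)\,S_{m_1}\cdots S_{m_k}\qquad(k+|{\bf e}|\le r,\quad i+l>d-r).
\]
In particular these vanish in $A(J)$ if $C$ has a $g^r_d$.
\end{theorem}

\begin{example}
For $l=0$ we get the $\rho_{k,i}$. For $r=3$, $k=1$, ${\bf e}=(1,1)$ and $i=d-4$ we get $S_{d-4}$ multiplied by
\[
\tfrac16(d-2)(d-3)^2(d-4)-g(d^2-7d+13-g).
\]
This is twice Cayley's number of quadrisecant lines, in agreement with \cite{H}.
\end{example}

\begin{proof}[Proof of Theorem \ref{Ideal}]
\emph{Step 1.} We use the action of Hamiltonian vector fields discovered by Polishchuk \cite{P2}, which we set up as follows. Let $w(z)=\sum_{m\ge1}w_mz^m$ have indeterminate coefficients. For a series $a=\sum_{m\ge1}a_mz^m$ write $[a]=\sum a_mS_m$. Then $\Phi=\exp[w]$ is the kernel of a perfect graded pairing between $R$ and $\QQ[w_1,w_2,\dots]$, where $S_m$ and $w_m$ have degree $m$.

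Let $\mathfrak h=(z,w)^2\subset\QQ[z,w]$, with bracket $\{G,H\}=G_zH_w-G_wH_z$. For $H\in\mathfrak h$ define a derivation $\partial_H$ and an operator $Y_H$ on $\QQ[w_1,w_2,\dots]$ by
\[
\partial_H\,w(z)=\frac{d}{dz}H(z,w(z)),\qquad Y_H=\partial_H-g\bigl(H_{zw}(0)+H_{ww}(0)\,w_1\bigr).
\]
Then $[Y_G,Y_H]=Y_{\{G,H\}}$. For the derivations this is the chain rule. The terms containing $g$ depend only on the quadratic parts of $G$ and $H$, and are checked on $z^2$, $zw$, $w^2$.

Let $X_H$ be the transposed operator on $R$, so that $X_H\Phi=Y_H\Phi$. Then $H\mapsto-X_H$ is a representation of $\mathfrak h$, and
\[
X_{z^{m+1}}=(m+1)S_m,\qquad X_{w^2}=2\cD,\qquad X_{zw}\,\rho_{k,i}=(i+k-g)\rho_{k,i}.
\]
The elements $z^{m+1}$ and $w^2$ generate $\mathfrak h$, so the $\cD$-stable ideals of $R$ are exactly the $\mathfrak h$-submodules. Thus $I(g,r,d)=U(\mathfrak h)\cW$, where $\cW$ is the span of the given $\rho_{k,i}$.

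\emph{Step 2.} Let $\mathfrak a=z^2\QQ[z]$ and $\mathfrak b=w^2\QQ[w]$. We show that $U(\mathfrak b)\cW$ generates the ideal. Make the substitution
\begin{equation}\label{hyp}
w(z)=\frac{\xi tz}{1-tz}.
\end{equation}
It turns $\Phi$ into $\Phi_0=1+\sum_{k,i\ge1}\rho_{k,i}\,\xi^kt^i/k!$. So $\cW$ is the span of the coefficients of $\xi^kt^i$ in $\Phi_0$ with $k\le r$ and $i>d-r$. Multiplying a series by $\xi$ or $t^{-1}$ does not enlarge the span of these coefficients.

The series \eqref{hyp} satisfies $zw=t^{-1}w-\xi z$. For $a,b\ge1$ with $a+b\ge3$ it follows that
\[
X_{z^aw^b}\Phi_0=\bigl(t^{-1}X_{z^{a-1}w^b}-\xi X_{z^aw^{b-1}}+c\bigr)\Phi_0 .
\]
Here $c=g\xi$ for $(a,b)=(1,2)$, $c=gt^{-1}$ for $(a,b)=(2,1)$, and $c=0$ otherwise. By induction on $a+b$ we get $\mathfrak h\cW\subset\cW+\mathfrak a\cW+\mathfrak b\cW$.

Now consider a product of operators from $\mathfrak h$ applied to $\cW$. Modulo shorter products its factors commute. So each factor in turn can be moved to the right and replaced by elements of $\mathfrak a$ or $\mathfrak b$. By induction on the length,
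\[
U(\mathfrak h)\cW=U(\mathfrak a)U(\mathfrak b)\cW=R\cdot U(\mathfrak b)\cW .
\]

\emph{Step 3.} We compute $U(\mathfrak b)\cW$. Write $\partial_e$ and $Y_e$ for the operators belonging to $w^{e+1}/(e+1)$. We have $\partial_1w_1=w_1^2$ and $\partial_ew_1=0$ for $e\ge2$, so $Y_e=w_1^g\circ\partial_e\circ w_1^{-g}$. Hence
\begin{equation}\label{leib}
Y_{e_1}\cdots Y_{e_l}\Phi=\sum_{k\ge0}\frac{w_1^g}{k!}\;\partial_{e_1}\cdots\partial_{e_l}\bigl(w_1^{-g}\,[w]^k\bigr).
\end{equation}
Expand by the Leibniz rule, letting $\tau(j)$ be the factor on which $\partial_{e_j}$ acts, with $w_1^{-g}$ as factor number $0$. That factor, multiplied by $w_1^g$, contributes $(-1)^{l_0}l_0!\binom g{l_0}w_1^{l_0}$ if $e_j=1$ for all $j\in\tau^{-1}(0)$, and zero otherwise. Since
\[
\partial_e\frac{w^n}{n}=\frac d{dz}\,\frac{w^{n+e}}{n+e},
\]
factor number $v\ge1$ contributes $[(d/dz)^{l_v}w^{n_v}]/n_v$. Under \eqref{hyp} we have $w_1=\xi t$, and this last expression becomes
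\[
\xi^{n_v}\sum_{m\ge1}\frac{(m+l_v)!}{n_v\;m!}\binom{m+l_v-1}{n_v-1}S_m\,t^{m+l_v}.
\]
So \eqref{leib} specializes to
\[
\sum_{k,i}\frac{\xi^{k+|{\bf e}|}\,t^{i+l}}{k!}\sum_{m_1+\dots+m_k=i}\phi_{\bf e}(m_1,\dots,m_k)\,S_{m_1}\cdots S_{m_k}.
\]
The coefficients with $k+|{\bf e}|\le r$ and $i+l>d-r$, for all ${\bf e}$, therefore span $U(\mathfrak b)\cW$.
\end{proof}

\section{Plane Curves}

The input for Theorem \ref{Plane} is a result of Voisin on the family of curves studied by Ikeda \cite[Thm.\ 0.6 and its proof in \S2.3]{V}: \emph{for a very general complex binary form $f$ of degree $d\ge5$, the curve $z_2^d=f(z_0,z_1)$ has $C_{(d-3)}\ne0$ in $A(J)$.} We use the automorphisms of this curve to pass from that one class to products.

\begin{proof}[Proof of Theorem \ref{Plane}]
There are countably many possible relations, and each holds on a countable union of closed subsets of the space of smooth plane curves. So it suffices to prove the statement for a curve $C$ as in Voisin's result. Put $n=d-1$. Then $s_{n-1}\ne0$, and by \eqref{sm} we must determine the linear relations among the $s_as_b$ with $a+b\le n$. We work modulo algebraic equivalence, with complex coefficients.

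\emph{Step 1.} Suppose that $\sum_{a=1}^{n-1}c_as_as_{n-a}=0$ with $c_a=c_{n-a}$. For an automorphism $\tau$ of $C$ put $\ell_\tau=(\tau\times1)^*\ell$. On $C\times C$, with coordinates $(x',x)$, put
\[
\delta_\tau=[x'=\tau x]-[x'=o]-[x=o].
\]
For integers $\alpha,\beta$ consider the morphism
\[
\mu\colon C\times J\to J,\qquad(x,L)\mapsto L\bigl(\alpha(x-o)+\beta(\tau x-o)\bigr).
\]
On $C\times C\times J$ we have $(1\times\mu)^*\ell=\ell'+\alpha\delta_{\rm id}+\beta\delta_\tau$, where $\ell'$ is $\ell$ in the coordinates $(x',L)$. Using \eqref{sm} and $\ell\cdot[o]=0$ we obtain
\[
\mu^*s_m=s_m+\alpha\ell^m+\beta\ell_\tau^m+[o]\cdot\bigl(\nu_m-(\alpha+\beta)\,q_*(\ell^m)\bigr).
\]
Here $\nu_1$ is the number $\frac12(\alpha\delta_{\rm id}+\beta\delta_\tau)^2$, and $\nu_m=0$ for $m\ge2$. Apply $q_*\mu^*$ to our relation and take the coefficient of $\alpha\beta$. This gives
\begin{equation}\label{contract}
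\sum_{a=1}^{n-1}c_a\,q_*\bigl(\ell_\tau^a\,\ell^{n-a}\bigr)+\frac{c_1}{n}\,(\delta_{\rm id}\cdot\delta_\tau)\;q_*(\ell^n)=0 .
\end{equation}

Let $\zeta$ be a primitive $d$-th root of unity and let $\sigma$ be the automorphism $z_2\mapsto\zeta z_2$. Each nontrivial power of $\sigma$ has $d$ fixed points, and $\delta_{\rm id}^2=-2g=-n(n-1)$. Thus for all $j$
\[
\delta_{\rm id}\cdot\delta_{\sigma^j}=-(n-1)(\zeta^j+\zeta^{2j}+\dots+\zeta^{nj}).
\]

\emph{Step 2.} Write $\ell=\sum_{b\in\ZZ/d}\ell^{[b]}$ with $(\sigma\times1)^*\ell^{[b]}=\zeta^b\ell^{[b]}$. For a multiset $B$ of $n$ elements of $\ZZ/d$ put $v_B=q_*\prod_{b\in B}\ell^{[b]}$. The endomorphism $\psi=\sum k_j(\sigma^j)^*$ of $J$ satisfies $(1\times\psi)^*\ell=\sum k_j\ell_{\sigma^j}$. Hence
\[
\psi^*v_B=\prod_{b\in B}\Bigl(\sum_jk_j\zeta^{jb}\Bigr)\,v_B .
\]
For suitable integers $k_j$ these eigenvalues are pairwise distinct, so the nonzero $v_B$ are linearly independent.

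Since $q_*(\ell^n)\ne0$, we can fix $B$ with $v_B\ne0$. Its elements sum to zero, because $q_*$ is $\sigma$-invariant. Let $Q_a(t)\in\QQ[t]/(t^d-1)$ be the average of $t^{b_1+\dots+b_a}$ over all orderings $(b_1,\dots,b_n)$ of $B$. Taking the coefficient of $v_B$ in \eqref{contract} for all $\tau=\sigma^j$, we find
\begin{equation}\label{fourier}
\sum_{a=1}^{n-1}c_a\,Q_a(t)=c_1\,\frac{n-1}{n}\,(t+t^2+\dots+t^n).
\end{equation}

\emph{Step 3.} By \eqref{GK}, equation \eqref{fourier} holds when all $c_a$ equal $1$. Its right hand side has no constant term, and the $Q_a$ have nonnegative coefficients. So no proper nonempty part of $B$ sums to zero.

A standard argument on zero-sum sequences now determines $B$. In any ordering, the partial sums $\Sigma_0,\dots,\Sigma_{n-1}$ are distinct, so they miss exactly one residue $\omega$. Suppose that $b_1\ne b_2$ and $b_3\ne b_4$. Interchanging $b_1$ and $b_2$ changes only $\Sigma_1$, which must become $\omega$. Likewise interchanging $b_3$ and $b_4$ turns $\Sigma_3$ into $\omega$. Doing both gives a repeated partial sum, a contradiction.

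As $n\ge4$, it follows that some $b$ occurs at least $n-1=d-2$ times in $B$. Then $b$ generates $\ZZ/d$ and the remaining element is $2b$. Hence
\[
Q_a(t)=\frac{n-a}{n}\,t^{ab}+\frac an\,t^{(a+1)b}\qquad(1\le a\le n-1),
\]
and these are linearly independent. For an arbitrary relation, \eqref{fourier} gives $\sum(c_a-c_1)Q_a=0$. So all $c_a$ are equal, which settles codimension $n$.

\emph{Step 4.} It remains to exclude relations in codimension less than $n$. The kernel of $R\to A(J)$ is stable under $\nabla=X_{z^2w}$, which is the derivation $S_m\mapsto(m+2)S_{m+1}$. Let $G=\sum_{a=1}^{i-1}f_aS_aS_{i-a}$ with $f_a=f_{i-a}$, and put $f_0=f_i=0$. Then
\[
\nabla G=\sum_{a=1}^{i}\bigl((a+1)f_{a-1}+(i-a+2)f_a\bigr)S_aS_{i+1-a}.
\]
So $\nabla G\ne0$ if $G\ne0$. A nonzero relation in codimension less than $n$ would therefore give one, say $G$, with $i=n-1$. By Step 3 we may scale it so that $\nabla G=\rho_{2,n}$. The coefficient for $a=1$ gives $f_1=1/n$, and the sum of all coefficients gives $(n+3)\sum f_a=n-1$. Thus
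\[
\cD G=\Bigl((n-1)\sum f_a-2gf_1\Bigr)S_{n-2}=-\frac{4(n-1)}{n+3}\,S_{n-2}.
\]
Hence $s_{n-2}=0$. Applying $\nabla$ we get $s_{n-1}=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} M. Ando, M. J. Hopkins, N. P. Strickland: Elliptic spectra, the Witten genus and the theorem of the cube. Invent. Math. 146 (2001).

\bibitem{B} A. Beauville: Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne. Math. Ann. 273 (1986), 647--651.

\bibitem{Co} A. Collino: Poincar\'e's formulas and hyperelliptic curves. Atti Accad. Sci. Torino 109 (1975), 89--101.

\bibitem{CvG} E. Colombo, B. van Geemen: Note on curves in a Jacobian. Compositio Math. 88 (1993), 333--353.

\bibitem{FH} B. Fu, F. Herbaut: On the tautological ring of a Jacobian modulo rational equivalence. arXiv:0706.2814.

\bibitem{F} W. Fulton: Intersection Theory. Second edition, Springer, 1998.

\bibitem{GK} G. van der Geer, A. Kouvidakis: Cycle relations on Jacobian varieties. With an appendix by D. Zagier. Compositio Math. 143 (2007); arXiv:math/0608606.

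\bibitem{H} F. Herbaut: Algebraic cycles on the Jacobian of a curve with a $g^r_d$. arXiv:math/0606140.

\bibitem{M} B. Moonen: Relations between tautological cycles on Jacobians. Comment. Math. Helv. 84 (2009); arXiv:0706.3478.

\bibitem{MP1} B. Moonen, A. Polishchuk: Algebraic cycles on the relative symmetric powers and on the relative Jacobian of a family of curves. II. arXiv:0805.3621.

\bibitem{MP2} B. Moonen, A. Polishchuk: Divided powers in Chow rings and integral Fourier transforms. Adv. Math. 224 (2010); arXiv:0904.3995.

\bibitem{P1} A. Polishchuk: Universal algebraic equivalences between tautological cycles on Jacobians of curves. Math. Z. 251 (2005), 875--897.

\bibitem{P2} A. Polishchuk: Lie symmetries of the Chow group of a Jacobian and the tautological subring. J. Algebraic Geom. 16 (2007), 459--476.

\bibitem{V} C. Voisin: Infinitesimal invariants for cycles modulo algebraic equivalence and $1$-cycles on Jacobians. Algebraic Geometry 1 (2014); arXiv:1304.4095.

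\end{thebibliography}

\end{document}
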